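\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\dot B}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aa}{\mathcal A}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{Finite-time blow-up for the two-dimensional corotational Oldroyd-B model in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Oldroyd-B model, blow-up, critical Besov spaces, lacunary data}
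\subjclass[2020]{35Q35, 35B44, 76A10}

\begin{document}

\begin{abstract}
We study the corotational Oldroyd-B system in the plane. De Anna and Paicu proved that large finite-energy data with critical Besov regularity generate global classical solutions when the coupling constant $\mu$ vanishes. For $\mu>0$ they obtained local solutions and left global existence open.

We answer this question negatively in their functional framework. For every $\mu>0$, every positive viscosity and every damping coefficient, we construct an initial stress in $L^2\cap\BB^1_{2,1}$, smooth outside one point, for which the stress of a fluid initially at rest becomes unbounded in finite time. There is no external force and no boundary. The energy and the lifespan can both be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

In a viscoelastic fluid the stress keeps a memory of the past deformation. Models of Oldroyd type express this by coupling the Navier--Stokes equations to a transport equation for the elastic stress. Since the latter has no smoothing effect, large solutions are hard to control even in dimension two. This article concerns the corotational system
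\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\tau+u\cdot\nabla\tau+a\tau-\omega\tau+\tau\omega=\mu\DD &&\text{in }\RR_+\times\RR^2,\\
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\Div\tau,\qquad \Div u=0 &&\text{in }\RR_+\times\RR^2,\\
&(u,\tau)_{|t=0}=(u_0,\tau_0)&&\text{in }\RR^2.
\end{aligned}\right.
\end{equation}
Here $\nu>0$ and $a,\mu\ge0$. The tensors $\DD=\DD(u)$ and $\omega=\omega(u)$ are the symmetric and skew-symmetric parts of $\nabla u=(\partial_ju_i)_{ij}$.

Let us recall what is known. Lions and Masmoudi \cite{LM} constructed global weak solutions of \eqref{sys}. Chemin and Masmoudi \cite{CM} developed the local theory in Sobolev and critical Besov spaces and proved blow-up criteria. Small critical data give global solutions; see \cite{CM,ZFZ}, and \cite{CH} for $a=0$.

Negative results have concerned spaces in which the problem is already locally ill-posed. Elgindi and Masmoudi \cite{EM} proved an ill-posedness result for Oldroyd-B in $L^\infty$. Li, Yu and Zhu \cite{LYZ} showed that for $\mu=0$ the solution map is discontinuous in critical Besov spaces with third index $r>1$.

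Our starting point is the large-data theorem of De Anna and Paicu \cite[Theorem 1.1]{DP}. Let $2<p<\infty$ and
\begin{equation}\label{data}
u_0\in L^2\cap\BB^{2/p-1}_{p,1},\qquad \Div u_0=0,\qquad \tau_0\in L^2\cap\BB^{2/p}_{p,1}.
\end{equation}
It provides a solution on an interval $[0,T_{\max})$, $T_{\max}>0$, which satisfies locally in time
\begin{equation}\label{class}
u\in L^\infty_t(L^2\cap\BB^{2/p-1}_{p,1})\cap L^2_t\dot H^1\cap L^1_t\BB^{2/p+1}_{p,1},\qquad
\tau\in L^\infty_t(L^2\cap\BB^{2/p}_{p,1}).
\end{equation}
If $\mu=0$, then $T_{\max}=\infty$. If $\mu>0$, the theorem gives only a lower bound for $T_{\max}$, and global existence is stated in \cite{DP} as an open question. We show that it fails.

\begin{theorem}\label{main}
Let $\nu>0$, $\mu>0$, $a\ge0$ and $\varepsilon>0$. There is a symmetric trace-free tensor
\[
\tau_0\in L^2(\RR^2)\cap\BB^1_{2,1}(\RR^2)\cap C^\infty(\RR^2\setminus\{0\}),\qquad\|\tau_0\|_{L^2}\le\varepsilon,
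\]
such that \eqref{sys} with $u_0=0$ has no distributional solution satisfying
\begin{equation}\label{weak}
u\in L^\infty(0,\varepsilon;L^2)\cap L^2(0,\varepsilon;H^1),\qquad \tau\in L^\infty(0,\varepsilon;L^2\cap L^\infty).
\end{equation}
Moreover, $\tau_0$ is the limit in $L^2\cap\BB^1_{2,1}$ of Schwartz tensors $\tau_0^k$ for which the solutions with data $(0,\tau_0^k)$ are smooth on a common interval $[0,T]$, $T\le\varepsilon$, and $\int_0^T|\tau^k(t,0)|\,dt\to\infty$.
\end{theorem}

Since $\BB^1_{2,1}\subset\BB^{2/p}_{p,1}\subset L^\infty$ for $p\ge2$, this turns the result of \cite{DP} into an equivalence.

\begin{corollary}
Let $\nu>0$, $a,\mu\ge0$ and $2<p<\infty$. Every datum \eqref{data} generates a global solution in the class \eqref{class} if and only if $\mu=0$.
\end{corollary}

\begin{remark}
The datum of Theorem \ref{main} lies in a class where local solutions exist, so $0<T_{\max}\le\varepsilon$. The last assertion of the theorem shows that, even for smooth solutions, there is no a priori bound for $\|\tau\|_{L^1_tL^\infty}$ in terms of the norms in \eqref{data}. We do not, however, obtain a singularity from a smooth datum. Our construction gives no H\"older modulus for $\tau_0$ at the origin, and global regularity for H\"older or $C^\infty$ data remains open.
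\end{remark}

We now describe the mechanism. By symmetry, the origin is a stagnation point. The stress there is a scalar $Z(t)$, which is close to the logarithm $y(t)$ of the accumulated stretching. The datum is a sum of small wave packets at widely separated frequencies, each of which evolves linearly in the flow created by the previous ones. The direction of a wave is described by a number $b\in\RR$, and three facts govern the construction:
\begin{itemize}
\item the action of the wave on $y$ carries a factor $e^{-|y-b|}$;
\item the wave is amplified at rate about $|Z|$ while $|y|$ is much larger than $|b|$;
\item placing it in the initial datum costs a factor $e^{|b|/2}$ in $\BB^1_{2,1}$.
\end{itemize}
Waves with $|b|\approx|Z|$ cannot repay their cost in a short time. We therefore drive $y$ far beyond all the waves in use, and then bring it back. At step $k$, waves with $|b|\lesssim k^{10}$ produce an excursion of height $k^{23/2}$ and duration $k^{-2}$. The durations are summable, and the accumulated amplification $\exp(ck^{21/2})$ pays for the next step.

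Several ingredients have precedents. Waves on an affine flow go back to Kelvin; see \cite{CC}. The accumulation of strain from many scales at a hyperbolic point is central in \cite{KS,BL,E}. The construction of a singularity from infinitely many layers, each amplified by the larger ones, is due to C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ,CMZZ}; see \cite{Dai} and its references for unforced versions in other equations. What is specific here is the excursion mechanism, together with the way the flow is brought back to rest (Section \ref{s:jump}).

Section \ref{s:red} reduces the problem to a control problem for $Z$. Section \ref{s:modes} contains the amplification estimates and states the inductive step. That step is proved in Sections \ref{s:jump} and \ref{s:exc}, and the theorem in Section \ref{s:end}.

\section{A reduced system at the stagnation point}\label{s:red}

Changing the units of time, length and stress, we assume that $\nu=1$ and $\mu=2$. We fix $0<T\le\varepsilon$, small in terms of $a$; in particular $T(1+a)\le1/100$.

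\subsection{Symmetric solutions}
A \emph{symmetric solution} is a solution in $C^1([0,T];H^\infty)$ with $u_0=0$, with $\tau_0$ Schwartz, symmetric and trace-free, and such that
\[
u(t,Rx)=Ru(t,x),\qquad\tau(t,Rx)=R\tau(t,x)R\qquad\text{for }R=\diag(\pm1,\pm1).
\]
We use the classical fact that $H^\infty$ data generate a unique smooth solution, which persists while $\int(\|\nabla u\|_{L^\infty}+\|\tau\|^2_{L^\infty})\,dt$ is finite (see \cite{CM}). By uniqueness, the symmetries propagate.

Let $(\delta u,\delta\tau)$ be the difference between a solution in the class \eqref{weak} with zero initial velocity and a symmetric solution $(u,\tau)$. Since $[\omega(\delta u),\delta\tau]:\delta\tau=0$, the cubic terms in the $L^2$ estimate cancel, and
\begin{equation}\label{stab}
\|(\delta u,\delta\tau)\|_{L^\infty_TL^2}+\|\nabla\delta u\|_{L^2_TL^2}\le C(u,\tau)\,\|\delta\tau(0)\|_{L^2}.
\end{equation}
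This computation is legitimate in \eqref{weak}, because $\partial_t\delta u\in L^2_TH^{-1}$ and the commutator lemma of \cite{DL} applies to the stress equation.

For a symmetric solution, $u(t,0)=0$ and $\tau(t,0)=\diag(Z,-Z)$. We call $Z$ its \emph{history}. To any $Z\in H^1(0,T)$ we associate
\[
I(t)=\int_0^tZ,\qquad y=Z+aI.
\]
The stress equation at the origin says that $\nabla u(t,0)=A(t):=\frac12\diag(\dot y,-\dot y)$.

\subsection{Plane waves}
Freeze the coefficients at the origin, linearize, and neglect inertia:
\begin{equation}\label{lin}
\partial_t\sigma+Ax\cdot\nabla\sigma+a\sigma-[\omega(v),\tau(t,0)]=2\DD(v),\qquad
-\Delta v+\nabla\Pi=\Div\sigma,\qquad\Div v=0.
\end{equation}
For $b\in\RR$, let $\xi_b$ solve $\dot\xi_b=-A\xi_b$, starting from the unit vector in the first quadrant with slope $e^{y(0)-b}$. Then $n=\xi_b/|\xi_b|=(\cos\vartheta,\sin\vartheta)$ satisfies $\tan\vartheta=e^{y-b}$, so that
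\[
\sn:=\sin2\vartheta=\sech(b-y),\qquad \cs:=\cos2\vartheta=\tanh(b-y).
\]
If $\sigma=\left(\begin{smallmatrix}m&q\\q&-m\end{smallmatrix}\right)\cos(\xi_b\cdot x)$, the Stokes equation gives $\nabla v=(\sn m-\cs q)\,n^\perp\otimes n\,\cos(\xi_b\cdot x)$, where $n^\perp=(-\sin\vartheta,\cos\vartheta)$. Hence \eqref{lin} reduces to
\begin{equation}\label{mode}
\dot m+am=f:=\sn(\cs q-\sn m),\qquad \dot q+aq=-(Z+\cs)(\cs q-\sn m).
\end{equation}
We call a solution $X=(m,q)$ a \emph{mode} and $f$ its \emph{force}. The force is the perturbation of $\dot y$.

For compactly supported $h\in L^2(\RR;\RR^2)$, let $(m_b,q_b)$ be the mode with initial value $h(b)$, and set $\mathcal M(Z)h=\int m_b\,db$. On bounded subsets of $H^1(0,T)$, the map $Z\mapsto\mathcal M(Z)h\in H^1(0,T)$ is bounded and Lipschitz, with constants proportional to $\|h\|_{L^1}$.

\begin{definition}
A \emph{deformation} is a solution in $H^1(0,T)$ of
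\begin{equation}\label{flow}
\partial_\ell Z_\ell=\mathcal M(Z_\ell)h_\ell,\qquad 0\le\ell\le\ell_*,
\end{equation}
where $\ell\mapsto h_\ell\in L^2(-B,B)$ is piecewise continuous, for some $B$. Its \emph{cost} is
\[
\int_0^{\ell_*}\Big(\int|h_\ell(b)|^2\cosh(b-Z_\ell(0))\,db\Big)^{1/2}d\ell.
\]
\end{definition}

Along a deformation, $\partial_\ell\dot y=\int f_b\,db$ and $\partial_\ell y(0)=\int m_b(0)\,db$. The symmetry
\[
(Z,b,m,q)\mapsto(-Z,-b,-m,q)
\]
preserves deformations and their costs.

\subsection{Realization of a deformation}

\begin{prop}\label{real}
Let $Z_0$ be the history of a symmetric solution with initial stress $\tau_0$, and let $(Z_\ell)$ be a deformation of cost $\Gamma$. For every integer $N\ge1$ there is a symmetric solution, with initial stress $\tau_0'$ and history $Z'$, such that
\[
\|\tau_0'-\tau_0\|_{\BB^1_{2,1}}\le C\Gamma+\tfrac1N,\qquad
\|Z'-Z_{\ell_*}\|_{H^1}+\|\tau_0'-\tau_0\|_{L^2}+\|\tau_0'-\tau_0\|_{H^N(|x|>1/N)}\le\tfrac1N.
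\]
The constant $C$ is absolute.
\end{prop}

\begin{proof}
\emph{Step 1: a wave packet.} Let $(u,\tau)$ be a symmetric solution with history $Z$, and let $h\in C_c^\infty$. Fix $\phi\in C_c^\infty(1,2)$ with integral one, and set
\[
\sigma(t,x)=\frac14\sum_R\iint R\begin{pmatrix}m_b&q_b\\q_b&-m_b\end{pmatrix}R\;\cos\big(rR\xi_b(t)\cdot x\big)\,\phi(r)\,dr\,db.
\]
Together with the corresponding $v$, this is a Schwartz solution of \eqref{lin} with the required symmetries, and $\sigma_{11}(\cdot,0)=\mathcal M(Z)h$. Its Schwartz seminorms in $x$ are bounded in terms of $h$ and $\|Z\|_{H^1}$. The spectrum of $\sigma(0)$ lies in $1\le|\xi|\le2$, and $|\partial_b\vartheta|=\sn/2$. Plancherel's theorem therefore gives
\begin{equation}\label{price}
\|\sigma(0,\lambda\,\cdot)\|_{\BB^1_{2,1}}\le C\|\sigma(0)\|_{L^2}\le C\Big(\int|h|^2\cosh(b-Z(0))\,db\Big)^{1/2}.
\end{equation}

\emph{Step 2: adding one packet.} Put $\mathcal K=\|\nabla u\|_{L^2_TL^\infty}+\|\tau\|_{L^\infty_TL^\infty}$. Below, $C_1$ depends only on $h$ and a bound for $\|Z\|_{H^1}$, while $C_2$ may also depend on a bound for $\mathcal K$. The constants in $O(\cdot)$ may depend on all norms of $(u,\tau)$, but not on $\lambda$.

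We claim that, for $\epsilon\le1/C_2$ and all large $\lambda$, the solution $(u',\tau')$ with initial stress $\tau(0)+\epsilon\sigma(0,\lambda\,\cdot)$ is smooth on $[0,T]$ and satisfies
\begin{equation}\label{layer}
\mathcal K'\le\mathcal K+C_1\epsilon+C_2\epsilon^2,\qquad\|Z'-Z-\epsilon\mathcal M(Z)h\|_{H^1}\le C_2\epsilon^2.
\end{equation}

We work on its interval of existence. By \eqref{stab}, the difference $(\delta u,\delta\tau)$ is $O(\lambda^{-1})$ in the energy norm. Since $L^1\subset H^{-2}$, the quadratic terms $\Div(\delta u\otimes\delta u)$, $\Div(\delta u\otimes\delta\tau)$ and $[\omega(\delta u),\delta\tau]$ are $O(\lambda^{-2})$ in $L^2_tH^{-3}$. Also $\delta\tau(0)=O(\lambda^{-2})$ in $H^{-3}$. The $H^{-3}$ energy estimate for the system linearized at $(u,\tau)$ gives $\delta u=O(\lambda^{-2})$ in $L^\infty_tH^{-3}$. By interpolation,
\begin{equation}\label{low}
\|\delta u\|_{L^2_tL^2}=O(\lambda^{-5/4}).
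\end{equation}

Now rescale:
\[
U=\lambda u(t,\tfrac x\lambda)+\epsilon v,\quad\Theta=\tau(t,\tfrac x\lambda)+\epsilon\sigma,\quad
w=\lambda u'(t,\tfrac x\lambda)-U,\quad\zeta=\tau'(t,\tfrac x\lambda)-\Theta.
\]
Then $\Div w=0$ and
\begin{align*}
&\lambda^{-2}\big(\partial_tw+(U+w)\cdot\nabla w+w\cdot\nabla U\big)-\Delta w+\nabla\Pi=\Div\zeta+\lambda^{-2}R_1,\\
&\partial_t\zeta+(U+w)\cdot\nabla\zeta+a\zeta+w\cdot\nabla\Theta-[\omega(U+w),\zeta]-[\omega(w),\Theta]=2\DD(w)+R_2.
\end{align*}
By \eqref{lin} and Taylor's formula, $\|R_1\|_{H^2}=O(1)$ and $\|R_2\|_{H^2}\le C_1\epsilon^2+O(\lambda^{-1})$. All spatial derivatives of $(\nabla u)(t,x/\lambda)$ and $\tau(t,x/\lambda)$ are $O(\lambda^{-1})$ in $L^\infty$. As $w$ is odd, $|w(x)|\le|x|\,\|\nabla w\|_{L^\infty}$, whence
\[
\|w\cdot\nabla\Theta\|_{H^2}\le C_1\|\nabla w\|_{H^2}+O(\lambda^{-1})\|w\|_{L^2}.
\]
The last term tends to zero in $L^2_t$, by \eqref{low}. For $E=\lambda^{-2}\|w\|_{H^2}^2+\|\zeta\|_{H^2}^2$, the $H^2$ energy estimate thus reads
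\[
\dot E+\|\nabla w\|_{H^2}^2\le C_2\big(1+\|\nabla u(t)\|_{L^\infty}+E\big)E+C_2\epsilon^4+r_\lambda(t),\qquad E(0)+\int r_\lambda\to0.
\]
Gronwall's lemma and a continuity argument give $\sup E+\int\|\nabla w\|_{H^2}^2\le C_2\epsilon^4$ for large $\lambda$. This proves existence on $[0,T]$ and the first bound in \eqref{layer}. The second follows because the function to be estimated is $\zeta_{11}(t,0)$, and $(\partial_t+a)\zeta_{11}(t,0)=2\partial_1w_1(t,0)$.

\emph{Step 3: iteration.} By continuous dependence in \eqref{flow}, we may assume that $h_\ell$ is piecewise constant with values in $C_c^\infty$. Apply Step 2 successively along a partition of $[0,\ell_*]$ of small mesh. By \eqref{layer}, the histories follow the Euler scheme for \eqref{flow} up to quadratic errors. Inductively they stay within distance $1$ of the curve $(Z_\ell)$. This fixes $C_1$, keeps $\mathcal K$ below its initial value plus $C_1\ell_*+1$, and hence fixes $C_2$. So the scheme converges as the mesh tends to zero. Summing \eqref{price} gives the Besov bound. Each packet tends to zero in $L^2$ and in $H^N(|x|>1/N)$ as $\lambda\to\infty$, which gives the remaining bounds.
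\end{proof}

\section{Some a priori estimates for the modes}\label{s:modes}

From now on, implicit constants depend only on $a$, and $k\ge k_0$, where $k_0=k_0(a,T)$ is large. Where $q\ne0$ we put $\rho=m/q$ and $g=\sinh(b-y)-\rho$. Then $\sn g=\cs-\sn\rho$, and \eqref{mode} becomes
\begin{equation}\label{ric}
f=q\,\sn^2g,\qquad \dot q/q=-a-\sn g\,(Z+\cs),\qquad\dot\rho=\sn g\,\big(\sn+\rho(Z+\cs)\big).
\end{equation}

\begin{lemma}\label{far}
Let $X$ be a nonzero mode.
\begin{enumerate}
\item[(i)] We have $|\frac d{dt}\log|X||\le1+a+|Z|$. Where $\cs Z\ge0$, also $\frac d{dt}\log|X|\le\sn|Z|$.
\item[(ii)] Suppose that $q(t')>0$ and that
\[
\mathcal E=|\rho(t')|+\int_{t'}^{t''}\Big(\sn(1+|Z|)+\big||Z|+\cs Z\big|\Big)dt
\]
is small. Then $X(t)=q(t')\exp\big(\int_{t'}^t(|Z|-1-a)\big)\big((0,1)+O(\mathcal E)\big)$ on $[t',t'']$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\gamma=\cs q-\sn m$ we have $\frac12\frac d{dt}|X|^2=-a|X|^2-\gamma^2-Zq\gamma$ and $|\gamma|\le|X|$. This gives (i). For (ii), the matrix of \eqref{mode} differs from $\diag(-a,|Z|-1-a)$ by $O(\mathcal E)$ in $L^1$. After division by the exponential factor, the forward propagator of the diagonal system is bounded by $e^T$. Duhamel's formula concludes the proof.
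\end{proof}

Note that $||Z|+\cs Z|\le\sn|Z|$ wherever $\cs Z\le0$. We now fix the parameters
\[
t_{k_0}=0,\qquad t_{k+1}=t_k+k^{-2},\qquad L_k=k^{10},\qquad K_k=k^{19/2},
\]
\[
t_k^+=t_k+2e^{-k^2},\qquad t_k^-=\max\big(0,\,t_k-2e^{-(k-1)^2}\big).
\]
All these times are less than $T/2$. At step $k$ we write $L=L_k$ and $K=K_k$.

We call $Z$ \emph{admissible} at step $k$ if $|Z|<2k^{12}$ and, for $k_0\le j<k$ and suitable signs $\varsigma_j$,
\begin{equation}\label{past}
\min(\varsigma_jy,\varsigma_jZ)>j^{11}\ \text{ on }[t_j^+,t_{j+1}^-],\qquad
\tfrac12K_j<\int_{t_j}^{t_{j+1}}|Z|<3K_j.
\end{equation}

\begin{lemma}\label{amp}
For admissible $Z$ and $|b|\le2L$ there is a mode $X_b$, smooth in $b$ and locally Lipschitz in $Z$, such that:
\begin{enumerate}
\item[(a)] $X_b=(0,1)+O(e^{-k^2/5})$ and $|\partial_b\rho|\le1$ on $[t_k^-,t_k^+]$;
\item[(b)] $|m(0)|\le e^{-k^9}$, and $|f|\le e^{-k^9}$ on $(0,t_k^-)$;
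\item[(c)] $|X_b(0)|\le\exp(-k^{21/2}/50)$ if $k>2k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_0=\max(k_0,\lceil k/2\rceil)$. Take the mode equal to $(0,1)$ at $t_{j_0}$. On the intervals $[t_j^+,t_{j+1}^-]$ with $j_0\le j<k$, we have $\cs Z\le0$ and $\sn\le e^{-k^{10}}$. The rest of $[t_{j_0},t_k^+]$ has measure $O(e^{-k^2/4})$. Thus Lemma \ref{far}(ii) applies on $[t_{j_0},t_k^+]$ with $\mathcal E\le e^{-k^2/5}$. The $b$-derivative of the matrix of \eqref{mode} is $O(\sn(1+|Z|))$, so differentiating Duhamel's formula gives $\partial_b\rho=O(\mathcal E)$. Dividing the mode by $q(t_k)$, we obtain (a).

If $k>2k_0$, Lemma \ref{far}(i) and \eqref{past} give, on $[0,t_{j_0}]$,
\[
\log|X_b|\le O(1)-\frac12\sum_{j_0\le j<k}K_j+3\sum_{j<j_0}K_j\le-\frac{k^{21/2}}{50}.
\]
This proves (c). If $k\le2k_0$, then $t_{j_0}=0$ and $m(0)=0$. Finally, for $k>k_0$ we have $|X_b|\lesssim e^{-K_{k-1}/2}$ on $[t_{j_0},t_{k-1}^+]$, and $|f|\lesssim\sn\le e^{-k^{10}}$ on $[t_{k-1}^+,t_k^-]$. This proves (b).
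\end{proof}

\begin{definition}
We say that $y$ \emph{settles at $\theta$ from $t'$, with bounds $(\Aa,r)$}, if on $[t',T]$ it is the sum of a nondecreasing function which is constant on $[\theta,T]$, and a function $\tilde y$ with
\[
\int_{t'}^T|\partial_t\tilde y|^2\le\Aa,\qquad\osc\tilde y\le r.
\]
We denote by $\mathcal H_k$ the set of $Z\in H^1(0,T)$ such that:
\begin{enumerate}
\item[(H1)] the inequalities \eqref{past} hold with margin $1/k$, $|Z|\le k^{12}$, and $|Z(0)|\le L_k$;
\item[(H2)] $|y(T)+L_k|\le k^9$ and $-K_k\le I(t_k)\le0$;
\item[(H3)] $y$ settles at $t_k$ from $t_k^-$, with bounds $(k^{100k},\frac12e^{-k^2})$.
\end{enumerate}
\end{definition}

\begin{prop}\label{step}
Every $Z\in\mathcal H_k$ can be deformed into some $Z'$ such that $-Z'$ lies in the interior of $\mathcal H_{k+1}$. If $k>2k_0$, the cost is at most $e^{-k}$.
\end{prop}

Every deformation used to prove this proposition will have
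\begin{equation}\label{form}
h_\ell(b)=\alpha_\ell(b)X_b(0),\qquad|\alpha_\ell|\le e^{3k^9}\mathbf 1_{[-2L,2L]},\qquad|Z_\ell(0)|\le L+1,
\end{equation}
and their total length in $\ell$ will be $e^{O(k^2)}$. By Lemma \ref{amp}(c), the cost is then at most $\exp(2L-k^{21/2}/50)\le e^{-k}$ for $k>2k_0$. We need not discuss the cost again.

\section{Creation of a jump}\label{s:jump}

We first show how to make $y$ rise abruptly at a prescribed time and remain almost constant afterwards. This will be done four times. Put $H_1=H_2=100k^2$, $H_3=H_4=k^2$, and
\[
\theta_1=t_k+e^{-H_1},\quad\theta_2=t_k+2e^{-H_1},\quad\theta_3=t_{k+1}-e^{-H_3},\quad\theta_4=t_{k+1},\qquad
G_i=[\theta_i-e^{-10H_i},\theta_i].
\]

\begin{lemma}\label{jump}
Let $(\theta,H)=(\theta_i,H_i)$. Let $t'=t_k^-$ if $i\le2$, and $t'=\theta_2$ if $i\ge3$. Assume that:
\begin{itemize}
\item \eqref{past} holds with margin $1/(2k)$, $|Z|\le k^{12}+O(k^9)$, and $|I(t_k)|\le2K$;
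\item $y=-L+O(k^9)$ on $[\max(t',t_k),T]$;
\item $y$ settles at $\theta$ from $t'$ with bounds $(\Aa,r)$, where $1\le\Aa\le k^{200k}$ and $r\le e^{-k^2}$;
\item if $i\ge3$, then $y\ge0$ on $[t_k^-,t_k]$.
\end{itemize}
Then there is a deformation after which:
\begin{enumerate}
\item[(a)] $y$ has changed by at most $e^{-9k^2}$ in $H^1(0,t')$ and in $C([0,t'])$;
\item[(b)] on $[t',\theta]$, $\dot y$ has increased by a nonnegative function of integral $O(k^8)$, and $y$ rises by at least $20H$ across $G_i$;
\item[(c)] $\int_\theta^T\dot y^2\lesssim k^{22}\Aa$ and $\osc_{[\theta,T]}y\le e^{-9k^2}$.
\end{enumerate}
In particular, the new $y$ settles at $\theta$ from $t'$ with bounds $(k^{23}\Aa,r+e^{-9k^2})$.
\end{lemma}

We use modes whose force almost vanishes at time $\theta$. Such a force pulls $y$ towards $y(\theta)$. This steepens the graph before $\theta$ and acts as a restoring force after $\theta$.

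\subsection{The feedback}
Set $\ell_1=e^{40H}$, $\Delta=e^{-k^3}$, $r_*=e^{-k^2/20}$, and
\[
\varpi(\sigma)=\min\big(e^{-k^2},\sqrt{\Aa\sigma}\big),\qquad\eta(\ell)=L\,\varpi(1/\ell),\qquad0\le\ell\le2\ell_1.
\]
Then $\eta$ is nonincreasing, $\ell_1^{-1/2}\le\eta\le Le^{-k^2}$, and
\begin{equation}\label{eta}
\int_0^{2\ell_1}\eta^2\lesssim k^{22}\Aa,\qquad\int_0^{2\ell_1}(\eta')^2\le L^2e^{-2k^2}.
\end{equation}
Given $\ell$ and an admissible $Z$, write
\[
b-y(t)=z+v(t),\qquad v(t)=\eta(\ell)+y(\theta)-y(t),\qquad z=b-y(\theta)-\eta(\ell).
\]
Call $b\in(-2L,2L)$ \emph{good} if $|z|<5/L$ and the mode $X_b$ satisfies
\[
q>0\ \text{ and }\ g>0\ \text{ on }[t',\theta],\qquad|\rho(\theta)-\sinh z|<\Delta.
\]

Let $\mathcal O$ be the set of pairs $(\ell,Z)$ for which some closed interval of length $e^{-2k^9}$ consists of good points. Such an interval remains good near $(\ell,Z)$, so $\mathcal O$ is open. A locally Lipschitz partition of unity on $\mathcal O$ gives a locally Lipschitz family of probability densities $\varrho_{\ell,Z}\le e^{2k^9}$, carried by good points.

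We solve \eqref{flow} in $\mathcal O$ with $h=\varrho_{\ell,Z}(b)X_b(0)/q_b(\theta)$. Thus good modes are normalized by $q(\theta)=1$, and $F=\partial_\ell\dot y$ is an average of their forces. In particular $F>0$ on $[t',\theta]$. Let $y_0$ denote the initial function. For $0\le\sigma\le\theta-t'$, put
\[
W(\ell,\sigma)=\int_0^\ell\!\int_{\theta-\sigma}^\theta F,\qquad
\bar v(\ell,\sigma)=\eta(\ell)+W(\ell,\sigma)+\max_{\theta-\sigma\le t\le\theta}\big(y_0(\theta)-y_0(t)\big).
\]
The function $\bar v-\eta$ is nondecreasing in both variables. Since $y_0$ settles,
\[
\bar v-\varpi(\sigma)\le v(\theta-\sigma)\le\bar v.
\]

We argue by continuity in $\ell$, under assumption (a) and
\begin{equation}\label{boot}
\bar v\ge2\varpi(\sigma),\qquad W\le k^9,\qquad|v|\le r_*\ \text{ on }[\theta,T].
\end{equation}
These conditions hold at $\ell=0$. They imply that $Z$ is admissible. Using $Z=y-aI$ and $\dot I+aI=y$, they also give
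\begin{equation}\label{Zb}
Z\le-L/2\ \text{ on }[t',\theta],\qquad|Z|\le2L\ \text{ on }[\max(t',t_k),T],\qquad\int_{t'}^\theta|Z|\lesssim k^8.
\end{equation}
We shall show that they imply $(\ell,Z_\ell)\in\mathcal O$ and a uniform bound for $F$, and we shall improve each of them. The solution then exists up to $\ell=2\ell_1$.

\subsection{Existence of good modes}
Consider $|z|\le5/L$ such that $q>0$ and $g\ge0$ on $[t',\theta]$. By \eqref{ric} and \eqref{Zb}, $\rho$ is nondecreasing where it is negative and nonincreasing where it exceeds $3/L$. With Lemma \ref{amp}(a), this yields
\begin{equation}\label{rho}
-O(e^{-k^2/5})\le\rho\le3/L.
\end{equation}
Moreover $|\rho Z|\lesssim1$, by \eqref{Zb} for $t\ge t_k$ and by Lemma \ref{amp}(a) for $t\le t_k$. Hence $|\dot\rho|\lesssim g$, and
\[
g(t)=\sinh(z+v(t))-\rho(\theta)+O\Big(\int_t^\theta g\Big).
\]
Suppose also that $\rho(\theta)\le\sinh z+\Delta$. We have $\Delta\ll\eta$ and $\max(\bar v/2,\bar v-1)\le v\le\bar v$. So the leading term is comparable to $\sinh(z+\bar v)-\rho(\theta)$, which is nondecreasing in $\sigma$. As $\theta-t'\le k^{-2}$, Gronwall's lemma gives
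\begin{equation}\label{g}
g(\theta-\sigma)\asymp\sinh(z+\bar v)-\rho(\theta)\gtrsim\sinh\bar v.
\end{equation}

Let $\mathcal Z$ be the set of $z\in[-1/L,4/L]$ for which $q>0$ and $g\ge0$ on $[t',\theta]$, and $\rho(\theta)\le\sinh z$. By \eqref{rho}, it is closed and does not contain $-1/L$. It contains $4/L$, since for that value the bound $\rho\le3/L$ prevents $g$ from reaching zero. At $z_*=\min\mathcal Z$, the function $g$ is strictly positive by \eqref{g}. Minimality therefore forces $\rho(\theta)=\sinh z_*$.

For $|\rho|\le1$, the equation for $\rho$ is Lipschitz in $(\rho,b)$ with constant $O(1+|Z|)$. By \eqref{Zb} and Lemma \ref{amp}(a), moving $z_*$ by at most $e^{-2k^9}$ changes $\rho$ by at most $e^{-k^9}$. At $z_*$ we have $g\gtrsim\eta\cosh(b-y)$ by \eqref{g}, so all these points are good. Thus $(\ell,Z_\ell)\in\mathcal O$.

For a good mode, \eqref{ric} gives $q\le2$ on $[t',\theta]$, and $q\gtrsim1$ when $\sigma\le\sigma_0:=\min(\theta-t',1/L)$. Hence
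\begin{equation}\label{force}
f(\theta-\sigma)\asymp e^{-\bar v}\min(\bar v,1),\qquad0\le\sigma\le\sigma_0.
\end{equation}

\subsection{Estimates before the jump}
By Lemma \ref{amp}(b), the force on $(0,t_k^-)$ and the value $m(0)$ are $O(e^{-k^9})$. If $i\ge3$, the force is also $O(e^{-L/2})$ on $[t_k^-,t_k]$. On $[t_k,\theta_2]$ it is bounded, hence $O(e^{-50k^2})$ in $L^2$, while $\ell_1=e^{40k^2}$ in this case. Integration in $\ell$ improves (a).

If $\bar v(\ell,\sigma)\le1/2$, then \eqref{force} gives $W\ge c\,\eta(\ell)\,\ell\min(\sigma,1/L)\ge c\,\eta(\ell)\,\ell\sigma/L$. Therefore
\[
\bar v\ge\varpi(1/\ell)(L+c\ell\sigma)\ge4\varpi(1/\ell)\big(1+\sqrt{\ell\sigma}\big)\ge4\varpi(\sigma).
\]
This improves the first condition in \eqref{boot}.

We next claim that
\begin{equation}\label{escape}
e^{-\bar v(\ell,\sigma)}\lesssim\frac{k^4}{\ell\sigma},\qquad0<\sigma\le\sigma_0.
\end{equation}
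The function $\tilde v=\bar v-\eta+\ell_1^{-1/2}$ is nondecreasing in both variables, and $\bar v-1\le\tilde v\le\bar v$. Suppose that $\tilde v(\ell,\sigma)\le1$. Then \eqref{force} gives $\tilde v\ge\ell_1^{-1/2}+c\iint\tilde v$ on $[0,\ell]\times[0,\sigma]$. Iterating, we get $1\ge\ell_1^{-1/2}\cosh\sqrt{c\ell\sigma}$, so that $\ell\sigma\le C_0k^4$.

If instead $\ell\sigma>4C_0k^4$, it follows that $1\le\tilde v\le V:=\tilde v(\ell,\sigma)$ on $[\ell/2,\ell]\times[\sigma/2,\sigma]$. Integrating \eqref{force} over this rectangle gives $V\gtrsim\ell\sigma e^{-V}$. Since $\log(\ell\sigma)\lesssim k^2$, this proves \eqref{escape}.

By \eqref{force} and \eqref{escape}, $\int_{\theta-\sigma_0}^\theta f\lesssim k^6/\ell$. If $\theta-t'>1/L$, then \eqref{mode} and \eqref{Zb} give $f\lesssim\sn(\dot q+aq)/L$, where $\dot q+aq\ge0$. Thus
\[
\int_{t'}^{\theta-1/L}f\lesssim L^{-1}e^{-\bar v(\ell,1/L)}\lesssim k^4/\ell.
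\]
Since $\rho(\theta)=m(\theta)$ and $\dot m+am=f$, every good mode satisfies
\begin{equation}\label{imp}
\int_{t'}^\theta f\lesssim\min(1,k^6/\ell),\qquad|z|\lesssim e^{-k^2/5}+k^6/\ell.
\end{equation}
Hence $W\lesssim k^8$, which improves the second condition in \eqref{boot}. Taking $\sigma=e^{-10H}$ in \eqref{escape}, we obtain (b) for every $\ell\in[\ell_1,2\ell_1]$.

\subsection{Estimates after the jump}
In this subsection, integrals in $t$ and the norm $\|\cdot\|$ of $L^2$ are taken over $(\theta,T)$. Fix a good mode. From $|v|\le r_*$, $|\rho(\theta)|\lesssim1/L$, \eqref{ric} and Gronwall's lemma, a continuity argument in $t$ gives
\begin{equation}\label{late}
|g|\lesssim r_*,\qquad|\dot\rho|\lesssim|g|,\qquad q\asymp1,\qquad|\dot q|\lesssim1,\qquad\|g\|+\Delta\asymp\|v\|+\Delta.
\end{equation}
We use the weight $\kappa(t)=e^{-t/T}\asymp1$. The constants in \eqref{late} are independent of $T$. For small $T$, the derivatives of $\kappa q$ and $\kappa/q$ are therefore at most $-c/T$.

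\smallskip\noindent\emph{The derivative of $y$.}
We have $\dot y=-\sn(\dot g+\dot\rho)$ and $\sn=(1+(g+\rho)^2)^{-1/2}$. Define
\[
\Phi(g,\rho)=\int_0^gx\,\big(1+(x+\rho)^2\big)^{-3/2}dx\asymp g^2.
\]
Then $f\dot y=-q\frac d{dt}\Phi(g,\rho)+O(g^2)$. We integrate by parts and use $g(\theta)=O(\eta)$. For small $T$,
\[
\int\kappa f\dot y\le C\eta^2-(c/T-C)\|g\|^2\le C\eta^2-\|v\|^2.
\]
The average of the left side over the modes is $\frac12\partial_\ell\int\kappa\dot y^2$. By \eqref{eta},
\begin{equation}\label{law1}
\|\dot y\|^2+\int_0^\ell\|v\|^2\,d\ell'\lesssim\Aa':=k^{22}\Aa=e^{o(k^2)}.
\end{equation}

\smallskip\noindent\emph{The size of $v$.}
Put $Y(t)=\int_\theta^tf$ and $\chi=m-\rho(\theta)q$. Then $\chi(\theta)=0$ and
\[
f=q\,\sn^2\big(\sinh(z+v)-\rho(\theta)\big)-\sn^2\chi,\qquad
\dot\chi+a\chi=\Big(1+\rho(\theta)\frac{Z+\cs}{\sn}\Big)f.
\]
Since $Z(t)=Z(\theta)e^{-a(t-\theta)}+O(r_*)$, the last bracket equals
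\[
1+\rho(\theta)\big(Z(\theta)e^{-a(t-\theta)}\cosh z+\sinh z\big)+O\big(L|\rho(\theta)|r_*\big).
\]
Its explicit part is bounded in $C^1$. Integrating that part by parts against $f=\dot Y$, we find
\[
\|\chi\|\lesssim\|Y\|+L|z|r_*\|v\|+\Delta.
\]
Taylor's formula gives
\[
\sech^2(z+v)\big(\sinh(z+v)-\sinh z\big)=\sech z\,\sech v\tanh v+O(|z|v^2).
\]
Consequently
\[
\sech v\tanh v=\frac{\cosh z}{q}\,\dot Y+\mathcal R,\qquad\|\mathcal R\|\lesssim\|Y\|+L|z|r_*\|v\|+\Delta.
\]

Let $\mathcal B=\int\kappa(1-\sech v)\asymp\|v\|^2$. Since $\partial_\ell v$ is the average of $\eta'-Y$, the derivative $\partial_\ell\mathcal B$ is the average of
\[
-\int\kappa\Big(\frac{\cosh z}{q}\,\dot Y+\mathcal R\Big)(Y-\eta')
\le C(\eta')^2-\frac cT\|Y-\eta'\|^2+\|\mathcal R\|\,\|Y-\eta'\|.
\]
For small $T$ we deduce
\begin{equation}\label{law2}
\partial_\ell\mathcal B\lesssim(\eta')^2+\Delta^2+r_*^2\,\|v\|^2\sup_{b\text{ good}}(Lz)^2.
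\end{equation}
For $\ell\le r_*^{-2}$, we use $L|z|\le5$ and Gronwall's lemma to get $\mathcal B\lesssim L^2e^{-2k^2}$. For larger $\ell$, \eqref{imp} gives $L|z|\le r_*^{3/2}$, and we integrate \eqref{law2} with the help of \eqref{law1}. In both cases $\|v\|^2\lesssim r_*^5\Aa'$. Therefore
\begin{equation}\label{sup}
\sup_{[\theta,T]}v^2\le\eta^2+2\|v\|\,\|\dot y\|\lesssim r_*^{5/2}\Aa'=o(r_*^2).
\end{equation}
This improves the last condition in \eqref{boot} and closes the continuity argument.

By \eqref{law1}, there is $\ell\in[\ell_1,2\ell_1]$ with $\|v\|^2\lesssim\Aa'/\ell_1$. We stop the deformation there. The first inequality in \eqref{sup} now gives $\sup v^2\lesssim\Aa'e^{-20k^2}$. Together with \eqref{law1}, this proves (c) and completes the proof of Lemma \ref{jump}.\qed

\section{Construction of one excursion}\label{s:exc}

We prove Proposition \ref{step}. Let $Z\in\mathcal H_k$. We create two upward and two downward jumps, and we lengthen the passage between the jumps of each pair.

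\subsection{Two lengthening flows}
The \emph{ascending flow} is \eqref{flow} with $H=100k^2$ and
\[
b_0=y(\theta_1)-10H,\quad b_1=\min\big(b_0+\tfrac L4,\,y(\theta_2)-10H\big),\quad
h=-(b_1-b)\mathbf 1_{[b_0,b_1]}X_b(0).
\]
The \emph{descending flow} is \eqref{flow} with $H=k^2$ and
\[
b_0=y(\theta_4)+10H,\quad b_1=\min\big(b_0+\tfrac L4,\,y(\theta_3)+10H\big),\quad
h=(b_1-b)\mathbf 1_{[b_0,b_1]}\frac{X_b(0)}{q_b(\theta_4)}.
\]
Both feedbacks are locally Lipschitz with values in $L^1$ and continuous with values in $L^2$. Each flow has its own clock $\ell$, which we allow to run up to $e^{2H}$, possibly in several sessions. The schedule is as follows.
\begin{enumerate}
\item[1.] Apply Lemma \ref{jump} with $i=1$, then with $i=2$.
\item[2.] Run the ascending flow until $y(T)=L_{k+1}$.
\item[3.] Apply Lemma \ref{jump} to $-Z$ with $i=3$, then with $i=4$.
\item[4.] Alternate the two flows: ascend until $y(T)$ has increased by $1$, then descend until it has decreased by $1$. Stop as soon as $I(t_{k+1})=K$.
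\end{enumerate}

Let $P_+=[t_k^-,\theta_2]$ and $P_-=[t_{k+1}^-,\theta_4]$. We claim that, during this schedule, the flows satisfy
\begin{equation}\label{claim}
\partial_\ell\dot y=\pm F_\pm+\mathcal R_\pm,\qquad\|\mathcal R_\pm\|_{L^2(0,T)}+|\partial_\ell y(0)|\lesssim L^2e^{-5H}.
\end{equation}
The upper sign refers to the ascending flow. Here $F_\pm$ is supported in $P_\pm$, $0\le F_\pm\le7$, and $F_\pm\gtrsim1$ at those times of $P_\pm$ at which $y\in[b_0,b_1]$.

We again argue by continuity, assuming that the accumulated remainders change $y$ by at most $e^{-2k^2}$ in $H^1$ and in $L^\infty$. Estimate \eqref{claim} improves this assumption. Under it, the hypotheses of Lemma \ref{jump} hold at each of the four applications, and we have the following facts.
\begin{itemize}
\item On $P_+$, the function $y$ is nondecreasing up to an error $1$. It rises by at least $20H_1-1$ across each of $G_1$ and $G_2$, and $y(\theta_1)=-L+O(k^9)$.
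\item In phase 2, $y$ has oscillation at most $1$ on $[\theta_2,T]$.
\item In phase 4, $y$ is nonincreasing on $[\theta_2,T]$ up to an error $1$. It falls by at least $20H_3-1$ across each of $G_3$ and $G_4$. It equals $L_{k+1}+O(k^8)$ on $[\theta_4,T]$, and $M+O(k^8)$ on $[\theta_2,t_{k+1}^-]$, where $M=y(\theta_2)$.
\end{itemize}
In phase 4, the equation $\dot I+aI=y$ gives
\begin{equation}\label{height}
I(t_{k+1})=(1+o(1))\,I(t_k)+(1+o(1))\,Mk^{-2}.
\end{equation}
So $I(t_{k+1})<K$ when this phase begins, and $M\lesssim k^{23/2}$ until it ends. During this phase $Z>0$ on $[\theta_2,T]$. In both phases 2 and 4,
\begin{equation}\label{intZ}
\int_{\theta_2}^T|Z|\le3K+2LT\le L/10.
\end{equation}
Throughout the schedule, $Z$ changes by $O(e^{-2k^2})$ on $[0,t_k^-]$ and by $O(k^8)$ on $[t_k^-,t_k]$. In particular it remains admissible.

\subsection{Proof of the claim}
We first treat the times outside $P_\pm$. Lemma \ref{amp}(b) takes care of $(0,t_k^-)$ and of $y(0)$.

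Consider an ascending mode on $[\theta_2,T]$. Here $b\le-0.7L$, $\cs<0$ and $\sn\lesssim e^{-10H}$. If $y\le-L/4$ throughout this interval, then $Z<0$ there, and Lemma \ref{far}(i) gives $|X|\lesssim1$. Otherwise $y\ge-L/3$ throughout. Then $\sn\lesssim e^{-L/3}$, while $|X|\lesssim e^{L/10}$ by \eqref{intZ}. In both cases $|f|\lesssim e^{-10H}$.

Consider next a descending mode. On $[\theta_2,t_{k+1}^-]$ we have $\cs Z\le0$ and $\sn\lesssim e^{-10H}$, and the interval $P_-$ has length $2e^{-k^2}$. Thus Lemma \ref{far}(ii) applies on $[\theta_2,\theta_4]$. After division by $q_b(\theta_4)\gtrsim1$, the mode is bounded on $[t_k^-,\theta_4]$ and equals $(0,1)+O(e^{-k^2/5})$ on $P_-$. On $[\theta_4,T]$ we have $\cs Z\ge0$ and $\sn\lesssim e^{-10H}$, so it stays bounded by Lemma \ref{far}(i). On $[t_k^-,t_k]$ we have $\sn\lesssim e^{-L}$. Hence $|f|\lesssim e^{-10H}$ outside $P_-\cup[t_k,\theta_2]$. On $[t_k,\theta_2]$, the force has $L^2$ norm $O(e^{-50k^2})$.

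Since $\int_{b_0}^{b_1}(b_1-b)\,db\le L^2$, all these contributions may be placed in $\mathcal R_\pm$.

On $P_\pm$, the normalized modes have force $f=\sn\cs+O(e^{-k^2/5}\sn)$. As $\sn\cs=-\partial_b\sn$,
\[
-\int_{b_0}^{b_1}(b_1-b)f\,db=\big(1+O(Le^{-k^2/5})\big)\int_{b_0}^{b_1}\sech(b-y)\,db-(b_1-b_0)\sech(b_0-y).
\]
We take the first term on the right as $F_\pm$. It has the stated properties because $b_1-b_0\ge1$. The second term is at most $L$ on $G_1$ (respectively $G_4$), an interval of length $e^{-10H}$. On the rest of $P_\pm$ we have $|y-b_0|\ge10H-2$. Its $L^2$ norm is therefore $O(Le^{-5H})$, and \eqref{claim} follows.

\subsection{The length gained}
For the ascending flow and $t\in[\theta_1,\theta_2]\setminus G_2$, we have
\[
b_0\le y(t)\le y(\theta_2)-10H,\qquad y(t)-b_0\le O(k^8)+7\ell\,(t-\theta_1).
\]
For the descending flow and $t\in[\theta_3,\theta_4]\setminus G_4$, we have
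\[
b_0\le y(t)\le y(\theta_3)+10H,\qquad y(t)-b_0\le O(k^8)+7\ell\,(\theta_4-t).
\]
In both cases $y\in[b_0,b_1]$ during a time $\gtrsim\min(e^{-H},L/\ell)$. If a clock reached $e^{2H}$, the corresponding flow would have displaced $y$ by
\[
\int_0^{e^{2H}}\!\!\int F_\pm\,dt\,d\ell\gtrsim\int_0^{e^{2H}}\min(e^{-H},L/\ell)\,d\ell\gtrsim LH\ge k^{12}.
\]
This is impossible in phase 2, where the displacement is $O(L)$, and in phase 4, where $M\lesssim k^{23/2}$. Each completed cycle of phase 4 raises $M$ by $1$, up to the accumulated remainders. So there are finitely many cycles, and the schedule ends with $I(t_{k+1})=K$.

\subsection{End of the proof of Proposition \ref{step}}
At the end of the schedule, \eqref{height} gives $M\asymp k^{23/2}$, and
\[
\int_{t_k}^{t_{k+1}}|Z|=K-I(t_k)+o(1)\in[K-1,2K+1].
\]
Hence \eqref{past} holds for $j=k$ with a large margin. For $j<k$, the margins have decreased by $o(k^{-2})$. Also $|Z|\le k^{12}+O(k^8)$ and $|Z(0)|\le L+1$. This gives (H1) at step $k+1$ for $-Z$.

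Condition (H2) follows from $y(T)=L_{k+1}+O(k^8)$ and $I(t_{k+1})=K_k$.

Finally, by the four applications of Lemma \ref{jump} and by \eqref{claim}, $-y$ settles at $t_{k+1}$ from $\theta_2$, hence from $t_{k+1}^-$, with bounds $(k^{93}k^{100k},O(e^{-2k^2}))$. This gives (H3).

All three conditions hold with room to spare, so they persist under small perturbations in $H^1$. The controls have the form \eqref{form}, and the proof is complete.\qed

\section{Passage to the limit}\label{s:end}

We prove Theorem \ref{main}. Let $\varphi\in C_c^\infty(\RR^2)$ be even in each variable and equal to $-\frac12L_{k_0}(x_1^2-x_2^2)$ near the origin. Then
\[
u=0,\qquad\tau=e^{-at}\big(\nabla^2\varphi-\tfrac12\Delta\varphi\,\mathrm{Id}\big)
\]
is a symmetric solution, since $\Div\tau$ is a gradient. It has $y\equiv-L_{k_0}$, so its history belongs to $\mathcal H_{k_0}$. Replacing $\varphi$ by $\lambda^{-2}\varphi(\lambda\,\cdot)$ with $\lambda$ large, we may assume that its initial stress $\tau_0^{k_0}$ has $L^2$ norm at most $\varepsilon/2$.

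Apply Propositions \ref{step} and \ref{real} alternately. We obtain symmetric solutions $(u^k,\tau^k)$ on $[0,T]$ whose histories satisfy $(-1)^{k-k_0}Z^k\in\mathcal H_k$. At step $k$, the integer $N=N_k\ge2^k$ in Proposition \ref{real} can be chosen as large as we wish, depending on all the solutions already built. For $k>2k_0$,
\[
\|\tau_0^{k+1}-\tau_0^k\|_{\BB^1_{2,1}}\le Ce^{-k}+2^{-k}.
\]
Thus $\tau_0^k$ converges to some $\tau_0$ in $L^2\cap\BB^1_{2,1}$ and in $C^\infty(\RR^2\setminus\{0\})$. If the $N_k$ are large, then $\|\tau_0\|_{L^2}\le\varepsilon$. By \eqref{past},
\begin{equation}\label{div}
\int_0^T|Z^k|\ge\frac12\sum_{k_0\le j<k}K_j\longrightarrow\infty.
\end{equation}
This is the last assertion of the theorem.

For each $k$, choose a ball centered at the origin on which the average of $\tau^k_{11}(t)$ is within $1$ of $Z^k(t)$ for all $t\le T$. By \eqref{stab}, there is $\varepsilon_k>0$, depending only on $(u^k,\tau^k)$, with the following property. If a solution in the class \eqref{weak} has $u_0=0$ and initial stress within $\varepsilon_k$ of $\tau_0^k$ in $L^2$, then the average of $\tau_{11}(t)$ on that ball is within $2$ of $Z^k(t)$.

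We choose $N_j\ge2^j/\min_{k\le j}\varepsilon_k$. Then $\|\tau_0-\tau_0^k\|_{L^2}\le\varepsilon_k$ for every $k$. A solution in the class \eqref{weak} with data $(0,\tau_0)$ would therefore satisfy
\[
\int_0^T\|\tau(t)\|_{L^\infty}\,dt\ge\int_0^T|Z^k|-2T\qquad\text{for every }k.
\]
This contradicts \eqref{div}, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.

\bibitem{CM} J.-Y. Chemin and N. Masmoudi, \emph{About lifespan of regular solutions of equations related to viscoelastic fluids}, SIAM J. Math. Anal. 33 (2001), 84--112.

\bibitem{CH} Q. Chen and X. Hao, \emph{Global well-posedness in the critical Besov spaces for the incompressible Oldroyd-B model without damping mechanism}, arXiv:1810.06171.

\bibitem{CMZ} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\varepsilon}\cap L^2$ force}, arXiv:2309.08495.

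\bibitem{CMZZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, \emph{Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\RR^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}, Ann. PDE 11 (2025).

\bibitem{CC} A. D. D. Craik and W. O. Criminale, \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}, Proc. Roy. Soc. London A 406 (1986), 13--26.

\bibitem{Dai} M. Dai, \emph{Finite-time blowup for 2D unforced IPM}, arXiv:2610.06712.

\bibitem{DP} F. De Anna and M. Paicu, \emph{The Fujita--Kato theorem for some Oldroyd-B model}, J. Funct. Anal. 279 (2020), 108761.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{E} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\RR^3$}, Ann. of Math. 194 (2021), 647--727.

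\bibitem{EM} T. M. Elgindi and N. Masmoudi, \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. 235 (2020), 1979--2025.

\bibitem{KS} A. Kiselev and V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. 180 (2014), 1205--1220.

\bibitem{LYZ} J. Li, Y. Yu and W. Zhu, \emph{Ill-posedness issue on the Oldroyd-B model in the critical Besov spaces}, arXiv:2403.02001.

\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Global solutions for some Oldroyd models of non-Newtonian flows}, Chinese Ann. Math. Ser. B 21 (2000), 131--146.

\bibitem{ZFZ} R. Zi, D. Fang and T. Zhang, \emph{Global solution to the incompressible Oldroyd-B model in the critical $L^p$ framework: the case of the non-small coupling parameter}, Arch. Ration. Mech. Anal. 213 (2014), 651--687.

\end{thebibliography}

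\end{document}
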